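\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\To}{\Rightarrow^*}

\title{A maximal context-free language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Maslic and Shallit recently settled Bucher's density problem by finding context-free languages $L\subseteq U$, with infinite difference, such that every context-free language between them is a finite variant of one of the two. Their proof depends on a special choice of $U$. We show that one can take $U=\{0,1\}^*$. Equivalently, there is an infinite language with context-free complement that no context-free language divides into two infinite parts. This is the context-free analogue of Friedberg's maximal set. It follows that a regular language can serve as $U$ if and only if it is not bounded.
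\end{abstract}

\section{Bucher's problem and the main theorem}

\subsection{The question}

Call a pair of context-free languages $L\subseteq U$ a \emph{gap} if $U\setminus L$ is infinite and, for each context-free $K$ between them, $K\setminus L$ or $U\setminus K$ is finite. Bucher \cite{bucher} asked in 1980 whether gaps are impossible. Maslic and Shallit \cite{ms} constructed one.

A language $K$ \emph{dissects} $V$ if $V\cap K$ and $V\setminus K$ are both infinite. The construction in \cite{ms} starts from an infinite language with context-free complement that no \emph{regular} language dissects. The upper language $U$ is then designed so that an intermediate grammar must match a word against its reversal, which leaves it only the power of a finite automaton. We remove this restriction on the grammar.

\begin{theorem}\label{thm:main}
There is a context-free language $L\subseteq\{0,1\}^*$ whose complement is infinite and is not dissected by any context-free language. In particular, $(L,\{0,1\}^*)$ is a gap.
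\end{theorem}

A language is \emph{bounded} if it is contained in $w_1^*\cdots w_k^*$ for some words $w_i$.

\begin{corollary}\label{cor:regular}
A regular language is the upper member of a gap if and only if it is not bounded.
\end{corollary}

\subsection{Outline of the proof}

A pushdown automaton can exploit the visible blocks of an ordinary encoded computation to perform computations of its own. We therefore write a computation as a set of positions at which ten binary words all have the letter $1$. Sections~\ref{sec:patterns} and~\ref{sec:rules} define a language $V$ of such encodings and show that its complement is context-free.

Section~\ref{sec:templates} introduces \emph{templates}: finitely described families of words that leave room for a computation. There are two main facts about them. First, a computation can check that the very word in which it is written belongs to a given template (Section~\ref{sec:program}). Second, for each context-free $K$, every template can be narrowed until its valid words are all in $K$ or all outside $K$ (Sections~\ref{sec:random}--\ref{sec:rebuild}). Section~\ref{sec:main} narrows a template once for each grammar and lets the computations follow this process.

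\subsection{Earlier work}

The closest result is that of \cite{ms}. Minimal supersets were studied by Domaratzki, Shallit, and Yu \cite{dsy}. Dissection was studied by Yamakami and Kato \cite{yk} and by Rukavicka \cite{ruk}, who asked which languages context-free languages can dissect. Sin'ya proved that two unambiguous languages never form a gap (see \cite[Section~1.3]{ms}), so our $L$ is inherently ambiguous. The recursively enumerable version of Theorem~\ref{thm:main} is due to Friedberg \cite{friedberg}.

Several of our tools are borrowed. Guessing an error in a computation goes back to Hartmanis \cite{hartmanis}. Encodings that check their own description occur in the fixed-point tilings of Durand, Romashchenko, and Shen \cite{drs}. Following a limit-computable sequence of decisions is a standard way to build cohesive sets \cite{js}. Lemma~\ref{lem:background} combines counting in the spirit of the interchange lemma \cite{orw} with the count of four-cycles from \cite{kst}. We rearrange derivations as Parikh \cite{parikh} did, and Lemma~\ref{lem:skeleton} is modelled on Kosaraju's decomposition of paths \cite{kosaraju}.

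\section{Testing patterns with a pushdown automaton}\label{sec:patterns}

Fix a finite set of \emph{colors}. A \emph{track} is a binary word of length $N$, with positions $0,\ldots,N-1$. For integers $0<P,D,R<N$, the \emph{parameter tracks} are $1^P0^{N-P}$, $1^D0^{N-D}$, and $1^R0^{N-R}$. A \emph{panel} consists of a \emph{group} of ten tracks for each color, and one copy of $1^P0^{N-P}$, called the \emph{gauge}.

An \emph{array} is a word listing twenty panels. Each track of a panel has its own copy of the three parameter tracks before it and another after it, and consecutive tracks are separated by $\#$. We also require that if all ten tracks of a group of color $\chi$ have a $1$ at position $i$, then this happens in every panel. We then say that there is a \emph{point} of color $\chi$ at $i$.

A \emph{pattern} has at most twenty variables, ranging over positions. Each variable carries a Boolean condition on the colors of the points at its position. One variable may also carry a condition on its letter in a specified track. In addition there are \emph{constraints}: linear equations or inequalities in the variables and $P,D,R,N$, with fixed integer coefficients. Each variable occurs in at most two constraints. Regard constraints as vertices and variables as edges, adding leaves for missing ends. We require this graph to be connected and to have at most one cycle.

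\begin{lemma}\label{lem:pattern}
The words that are not arrays, together with the arrays in which a given pattern has a solution, form a context-free language.
\end{lemma}

\begin{proof}
A pushdown automaton can carry a guessed position from one track of a panel to the next. It compares the remainder of the first track, plus the beginning of the second, with the length of a parameter track between them. The rest of the stack is undisturbed. In this way it can detect a disagreement between panels. The other ways of failing to be an array are detected by finite control or by comparing two lengths.

List the edges of the pattern in depth-first order. If there is a cycle, start on it, and at each of its vertices list the attached trees before the next edge of the cycle. Give the variables consecutive panels in this order. The first end of an edge corresponds to the beginning of its panel, and the second to the end. The partition of ends into constraints is noncrossing. It remains so under a cyclic shift of the panels, so a variable with a letter condition can be given the required panel.

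The automaton carries each variable $v$ through its panel and checks its condition. It reads $v$ on entering the panel and $N-1-v$ on leaving, and at both places it can read the parameters. It keeps one signed counter for each unfinished constraint. Since the partition is noncrossing, these counters fit on a stack.
\end{proof}

A congruence modulo $N$ is a finite disjunction of equations. Its negation, or a condition that a residue lies in an interval, uses one more variable. We allow such constraints as well.

\section{Encoding computations}\label{sec:rules}

\subsection{Programs}

A \emph{program} has finitely many states and registers. Each state is a color, and a point of such a color is a \emph{tag}. Three states are \emph{idle}. The \emph{next position} of an idle tag at $t$ is $t+R$, $t/2$, or $(t+N)/2$, according to its state. For all other tags it is $t+D$.

Each state except the \emph{final} state has a set of successors, which includes all idle states. An idle state has exactly one further successor, \emph{start}, which is a successor of no other kind of state. Thus a computation may be abandoned at any time and begun again elsewhere.

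Each register $v$ has two colors $X_v,C_v$. It has the \emph{value} $x$ at a tag $t$ if there is an $X_v$-point at $x$ and a $C_v$-point at $x+t$. Arithmetic involving values is modulo $N$. Three of the registers are named $o,g,a$. A point $\rho$ of the color \emph{ruler} is a \emph{ruler value} at $t$ if $\rho-x\in[1,P]$ for some value $x$ of $a$ at $t$.

Each state \emph{uses} certain registers, and possibly the ruler. An \emph{operand} is $t$, a value $x$ of a used register, the sum $x+t$, or a used ruler value. An \emph{expression} is an integer combination of $1,P,D,R$ and at most two operands. A state has finitely many \emph{tests} $E\equiv0$ or $E\not\equiv0$, and \emph{emits} finitely many points at positions given by expressions. An assignment $v\leftarrow E$ means emitting an $X_v$-point at $E$ and a $C_v$-point at $E+t+D$. It is available when $E$ and $E+t$ are both expressions.

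Each track of each panel is named by $\lambda$ bits. There are \emph{label} colors $(l,b)$ for $1\le l\le\lambda$ and $b\in\{0,1\}$. A tag has the label $\tau$ if the label points at its position spell the name of $\tau$. Only register, ruler, and label points can be emitted.

There are two more colors, \emph{grid} and \emph{echo}. Every color $\chi$ mentioned so far, except grid, has its own \emph{flag} color $f(\chi)$. For grid and for flag colors put $f(\chi)=\chi$.

Certain states are designated \emph{wait}, \emph{twin}, \emph{ready}, \emph{copy}$(\chi)$, \emph{single}$(h,c)$, or \emph{bulk}$(h,c_0,c_1)$. Here $\chi$ is grid or echo, $0\le h<32$, and $c,c_0,c_1$ are bits. Tags of the last five kinds are \emph{events}. They use the values mentioned for them below.

\subsection{Conditions for an array to be valid}

Let $V$ be the set of arrays that satisfy the following rules.

\begin{enumerate}
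\item[(R1)] $D,R,N$ are even, and there are idle tags at $D/2$, $R/2$, and $N/2$.
\item[(R2)] The next position of each nonfinal tag is an integer less than $N$, and carries a tag in a successor state.
\item[(R3)] At each tag, every used register has at most one value, and so does the ruler if used. Whenever their operands exist, the tests hold and the emitted points are present.
\item[(R4)] An event is more than $R$ away from every other event and from every start tag. No wait tag lies $2R$ after a start or twin tag. No position has both colors $(l,0)$ and $(l,1)$.
\item[(R5)] If $\gamma$ is a grid point, then there is no point in $[\gamma+8P,\gamma+24P)$. Every tag, flag, or grid point at distance less than $32P$ from $\gamma$ is at $\gamma$.
\item[(R6)] For a tag at $t$, write $o,g,\rho$ for its values and $\tau$ for its label.
\begin{itemize}
\item If it is copy$(\chi)$, and $t'$ is a twin with the same value of $o$, then there is a $\chi$-point at $i\equiv2t'+g$.
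\item If it is single$(h,c)$, and there is a ready tag at $t-2R$ modulo $N$, then track $\tau$ has the letter $c$ at $i\equiv g+\rho+hP$.
\item Suppose it is bulk$(h,c_0,c_1)$, the track $\tau$ has color $\chi$, $t'$ is a twin, and there is an echo at $2t'+g$. Put $i\equiv2t'+g+\rho+hP$, and suppose $\gamma$ is a grid point with $-8P\le i-\gamma<8P$. Let $b=1$ if there is an $f(\chi)$-point at $\gamma$, and $b=0$ otherwise. Then $\tau$ has $c_b$ at $i$ and $c_0$ at $i+16P$, and $c_0=c_1$ unless $|i-\gamma|\le4P$.
\end{itemize}
\end{enumerate}
A choice of points satisfying the hypotheses of one part of (R6) is an \emph{instance}, and $i$ is its \emph{target}.

\begin{lemma}\label{lem:cocf}
The complement of $V$ is context-free.
\end{lemma}

\begin{proof}
We describe each violation by finitely many patterns. A value is obtained from a tag by the constraint $c\equiv x+t$; one of $x,c$ is passed to a further constraint, and the other is a leaf. A ruler value adds one step to this path. A tag can begin two such paths. In (R3) they meet in a single constraint, which closes one cycle.

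For copy, the cycle passes through $t,g,t',o$. For single, it passes through $t$, $t-2R$, $g$, $\rho$, $a$. For bulk, it passes through $t$, $g$, the echo, $\rho$, $a$; the twin is a leaf, and the letter under examination and $\gamma$ lie on an attached path. The other rules need no cycle. Apply Lemma~\ref{lem:pattern}.
\end{proof}

\section{Templates}\label{sec:templates}

Let $Q\mid M$ be positive integers. Parameters are \emph{admissible} if they are multiples of $M$ and $D\ge MP$, $R\ge MD$, $N\ge MR$. A \emph{form} is an integer plus a linear combination of $N,R,D,P$ with coefficients in $(Q/M)\Z$. It is \emph{round} if it has no constant term and no term in $P$. We replace $M$ by a multiple whenever convenient. Thus any finitely many rational coefficients are available, and any finitely many forms compare lexicographically.

A \emph{template} $T$ consists of $M$, $Q$, and the following data.
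\begin{itemize}
\item A \emph{blank word}: an array, depending on the admissible parameters, whose tracks are finite products of fixed words raised to forms.
\item Finitely many \emph{free intervals} of positions. They have round endpoints and length at least $N/M$, and omit $O(R)$ positions in all. Their $200P$-neighborhoods are disjoint, and on each neighborhood the colored tracks of the blank word have period $Q$.
\item For each free interval and color, a residue class modulo $Q$, whose members in the interval are the \emph{sites}. The class is $0$ for every color except ruler. For ruler, every class occurs in some interval. The blank word has $0$ at all sites.
\item For each free interval and colored track, a set $\Delta\subseteq(-Q/2,Q/2)$ containing $0$. To \emph{flip} the site $i$ of this track is to complement its letters in $i+\Delta$.
\end{itemize}
Let $[T]$ be the set of words obtained from blank words by flipping sites. We require the following for all admissible parameters.
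\begin{enumerate}
\item[(T1)] In a word of $[T]$, a group has ten $1$'s at $i$ exactly when the blank word does, or $i$ is a site flipped in all ten tracks.
\item[(T2)] The points of the blank word, called \emph{fixed}, are given by a finite list of forms. The fixed tags are round. The fixed points, and the targets of their instances, are more than $200P$ away from the free intervals.
\item[(T3)] The blank word satisfies all the rules, except that (R2) may fail at some idle tags, called \emph{roots}. The next position of a root is in a free interval, at least $N/M$ from its right end.
\end{enumerate}

For example, take $Q=1$ and $M=1000$. Let the colored tracks be zero apart from idle tags at $D/2,R/2,N/2$ that move by $R$, and let the free intervals be $[R,N/2-R]$ and $[N/2+R,N-R]$. Call this template $T_0$.

We can remove finitely many intervals of length $O(R)$ from the free intervals. If this spoils (T3) for a root, we \emph{prolong} the root: we flip former sites to add idle tags $R$ apart, until the next position is suitable again.

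Let $W(T)$ consist of the words of $[T]\cap V$ in which $D,R,N$ and the positions of all tags are multiples of $MP$. A template $T'$ \emph{refines} $T$ if $M\mid M'$ and $[T']\subseteq[T]$. In that case $W(T')\subseteq W(T)$. Being a template, and refinement, are decidable. Indeed, both can be stated in Presburger arithmetic, since the blank letters are definable and any $Q$ consecutive letters depend on boundedly many flips.

\begin{proposition}\label{prop:program}
From any algorithm one can effectively construct a program with the following property. If the algorithm computes templates $T^{(0)},T^{(1)},\ldots$ for that program, then $V=\bigcup_qF_q$, where $F_q$ is a finite nonempty subset of $W(T^{(q)})$ whose words have length at least $q$.
\end{proposition}

\begin{proposition}\label{prop:decide}
For every program, template $T$, and context-free language $K$, there is a refinement $T'$ with $W(T')\subseteq K$ or $W(T')\cap K=\varnothing$.
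\end{proposition}

\section{A program that checks its own word}\label{sec:program}

This section proves Proposition~\ref{prop:program}.

\subsection{The program}

The start state sets $o\leftarrow2t$. In the \emph{first phase} the program moves nondeterministically through wait and twin states, using only $o$. It leaves this phase at a twin, setting a register $e\leftarrow2t$.

From then on it simulates a counter machine, and hence any algorithm \cite{minsky}. A count $c$ is stored as $(c+1)o$. Zero tests compare with $o$, and after each increment the program tests that the result differs from $o$. Any run that passes its tests is therefore a correct simulation.

The program guesses $q$ by counting, and computes $T=T^{(q)}$ and two integers $d,s_0$, specified later as computable functions of $T$. It lets $s$ be $s_0$ plus the number of counter steps taken so far. The intended parameters, and the intended number of twins, are
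\[
 \bar P=M,\quad \bar D=(32M)^4,\quad \bar R=(32M)^8,\quad
 \bar N=2^s\bar R,\quad \kappa=2^{s-d}.
\]

\paragraph{Loading numbers.}
We need to put numbers $lo+b$ into $g$ and $a$, where $l\ne0$ and $b=32\bar P(b'2^{s-d}+b'')$. The integers $l,b',b''$ come from a finite list independent of $s$. Each of $g,a$ has its own accumulator $u$ and auxiliary counter $m$. The program builds $b$ in $O(s)$ operations of the kinds
\[
 u\leftarrow m,\qquad u\leftarrow u+o\pm32P,\qquad u\leftarrow2u-m.
\]
It adjusts $m$ beforehand so that the coefficient of $o$ in $u$ is large and increases with every operation. It then adjusts $m$ once more and assigns $u-m$ to $g$ or $a$. The number actually loaded is $lo+bP/\bar P$. The registers $g,a$ are used for one step at a time, and at least $s$ steps pass before each such use and before each ready tag.

Labels are held in $\lambda$ counters and emitted, one bit per step, just before they are needed. The numbers of states, colors, and tracks are thus $O(\lambda)$, so a large $\lambda$ suffices to name all tracks.

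\paragraph{Aiming at a position.}
Write a position as $z=b+h\bar P+k$, with $32\bar P\mid b$, $0\le h<32$, and $1\le k\le\bar P$. The program guesses multiples $\nu_1,\ldots,\nu_k$ of $\bar N/(4M^2)$ in $[0,\bar N)$ and puts
\[
 x_l=b-2lo-\nu_l\qquad(1\le l\le k).
\]
It emits a ruler at $x_1+1$. For $l=1,\ldots,k-1$ it loads $a=x_l$ and $g=x_{l+1}-x_l$, and emits a ruler at $g+\rho+1$. This produces a ruler at $x_k+k$. With $a=x_k$, it can now do either of the following.
\begin{itemize}
\item With $g=2ko+\nu_k$, a single tag has target $z$. It is placed exactly $2\bar R/\bar D$ steps after a ready tag.
\item With $g=(2k-1)o+\nu_k$, a copy tag creates echoes, and then a bulk tag addresses the positions $z+4Rl$ for $1\le l\le\kappa$.
\end{itemize}

\paragraph{The checks.}
First the program tests that loading $o+\bar D$, $o+\bar R$, and $o+4\kappa\bar R$ gives $o+D$, $o+R$, and $e$, respectively. By single tags it asserts that a gauge has $1$ at $1,\ldots,\bar P-1$ and at $\bar N$, and has $0$ at $\bar P$, at $\bar N-1$, and at $\bar N/p$ for each prime $p\mid\bar N$.

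The remaining checks refer to the intended parameters. A \emph{cell} is a multiple $\gamma$ of $32P$ such that $[\gamma,\gamma+P]$ lies in a free interval. Divide each free interval into $P/Q$ equal \emph{parts}. Assign to them, one each, the \emph{offsets} $k\in[1,P]$ in the ruler class of that interval. Every offset occurs. The site of a cell is $\gamma+k$ for the ruler color and $\gamma$ for the other colors.

The cells of one part in one class modulo $4R$ form a union of progressions of $\kappa$ terms and difference $4R$. Their number does not depend on $s$. For each progression, a copy tag makes its cells grid points. Then, for every colored track and every displacement in $[-8P,8P)$, a bulk tag addresses the displaced progression. Here $c_0$ is the blank letter, and $c_1$ is the letter when the site of the cell is flipped. As an exception, we take $c_1=c_0$ for a tag color if the cells are not multiples of $MP$.

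Finally, single tags assert the blank letters at the $O(R)$ positions outside all intervals $[\gamma-8P,\gamma+24P)$, and the program enters the final state. The second phase takes a number of steps polynomial in $s$, with constants computable from $T$ and $d$.

\subsection{Every valid array belongs to a template}

Take a valid array. Among $D/2,R/2,N/2$, choose one divisible by the least power of $2$, and follow successors from there. Adding $D$ or $R$ increases the position and preserves its $2$-adic valuation. The two halving moves lower the valuation. So the path ends, necessarily in the final state. After its last idle tag it contains a complete run of the program, starting at some $t_0$. By (R3), the values assigned along this run are present, and the tests hold for them. Let $F_q$ be the set of valid arrays containing such a run that guesses $q$.

The first two tests give $(\bar R/\bar D)D\equiv R$, so the ready tags are in the right places. Aiming at $z=k$ works whenever $k\le\min(P,\bar P)$. Taking $k=\min(P,\bar P)$ shows that $P=\bar P$. All loading and aiming therefore work as intended. The other assertions about the gauge give $N\mid\bar N$ and $N\nmid\bar N/p$. Hence $N=\bar N$, and then $D=\bar D$ and $R=\bar R$.

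The test of $e$ shows that the first phase extends at least $2\kappa R$ beyond $t_0$. By (R4) there are twins at $t_0+2Rl$ for $1\le l\le\kappa$. Rule (R6) now says that, around each cell, each track is either blank or blank with the site flipped. Elsewhere it is blank. All tags are at multiples of $MP$. Thus $F_q\subseteq W(T^{(q)})$. Its words have one length, which is at least $q$.

\subsection{Valid arrays exist}

Start with the blank word for the intended parameters. Continue each root $A$ by idle steps of size $R$ to a start tag $t_A$. Choose the numbers of steps independently and uniformly from $[1,N/(2MR)]$. From each $t_A$ run the program, with $\kappa$ twins and the guess $q$. Choose each $\nu_l$ so that $x_l$ is a cell with offset $l$; this is possible because parts have length at least $N/M^2$. Flip the sites of all the resulting points, and of their flags, in all tracks of their colors.

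This gives a valid array provided that no accident occurs. The accidents are these: a point misses the free intervals; an increment returns to $o$; a run comes within $3R$ of another run or of a fixed tag; or an unintended value, ruler value, or instance appears.

Each accident is a congruence in the $t_A$. The coefficient of $t_A$ is $0$ for fixed points and $1$ for the tags of its run. It is even and nonzero for register values, and hence odd and different from $1$ for $C_v$-points. We check that an accident cannot have all coefficients cancel.

Consider an unintended relation $t+x\equiv c$ involving some point that is not fixed. Cancellation requires all three points to belong to one run, with $c=t'+x'$ and with $x,x'$ having the same coefficient. For registers other than $g,a$, this gives $x=x'$ and $t=t'$. For $g$ and $a$, the difference $x-x'$ is $\theta N+c'$, with $(\theta,c')$ from a finite list independent of $s$. Since $|t-t'|$ is polynomial in $s$, it must be bounded when $s$ is large. The spacing of the uses then gives $t=t'$, so the relation was intended.

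Rulers with the same coefficient have the same offset, so they cannot give a second ruler value. Different runs have different coefficients in $o$. In the relation ``$2t'+g$ is an echo'', the three coefficients are $2$, $4k-2$, and $4k'$, each replaced by $0$ for a fixed point. Unless all three points are fixed, cancellation requires a single run and $k=k'$. For large $d$, the guesses $\nu_k$ then agree, and the instance is intended.

Every accident therefore places a nonzero multiple $lt_A$ in an arc modulo $N$ determined by the other starts. For an arc of length $y$ this has probability $O(y/N+|l|2^{-s})$. We take a union bound, including all possible guesses $\nu_l$. Accidents involving first-phase points or echoes give a number of arcs bounded in terms of $T$ alone, each of length $O(2^{-d}N)$. The others give polynomially many arcs, with $y$ and $l$ polynomial in $s$. Choose $d$, and then $s_0$, so that the total probability is less than $1$ for all $s\ge s_0$. All these estimates are effective. This proves Proposition~\ref{prop:program}.

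\section{Random backgrounds and derivation trees}\label{sec:random}

We turn to Proposition~\ref{prop:decide}. Fix $T$ and $K$. Until the end of Section~\ref{sec:rebuild}, ``site'' and ``fixed'' refer to $T$ unless stated otherwise.

Cut the words of $[T]$ into finitely many \emph{segments}. A segment is either the sequence of blocks of length $Q$ around the sites of one track in one free interval, or a power of a fixed word. Write one letter per block, from an alphabet private to the segment: $1$ for a flipped site and $0$ otherwise. Segments of the second kind are \emph{constant}. The inverse image of $K$ under the decoding homomorphism has a grammar in Chomsky normal form, which we fix.

In a derivation $B\To xB'y$, the path from $B$ to $B'$ is the \emph{spine}, and $x,y$ are the \emph{sides}. We may \emph{mark} each variable as lying left of, on, or right of a given spine. A \emph{box} is a choice of words with $|x_0|=|x_1|$ and $|y_0|=|y_1|$ such that $B\To x_bB'y_c$ for all four pairs $(b,c)$. A place in the left side is \emph{$r$-free} if $x_b$ has the letter $b$ there and $0$ at all other places within distance $r$. The same term applies to the right side.

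\subsection{The background}

Let $n$ be large. The \emph{index} of a site $i$ is $\lfloor i/Q\rfloor$. Divide the indices into \emph{slots} of length $4n$. Given $u:\Z/2^n\Z\to\{1,\ldots,3n\}$, the \emph{background} in track number $\tau\in\{0,\ldots,9\}$ of a group has exactly one $1$ in slot $\nu$, at offset $u(\nu)+\tau$. Call an index \emph{central} if its offset is in $[0.1n,2.9n]$.

For $1\le a,b\le\log n$ and any $i,j$, at least a third of any $n^6$ consecutive pairs $(i+al,j-bl)$ have both entries central. A greedy choice gives the following:
\begin{equation}\label{eq:slots}
\text{$n^4$ of these pairs are central and use $2n^4$ distinct slots modulo $2^n$.}
\end{equation}

\begin{lemma}\label{lem:background}
For every large $n$, some $u$ has the following properties.
\begin{enumerate}
\item[(a)] Take two tracks, numbers $a,b,i,j$ as above, and two words of length at most $\log n$, each with at most one $1$. For some $0\le l\le n^6$, these words occur in the backgrounds of the two tracks at $i+al$ and $j-bl$.
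\item[(b)] Suppose $B\To xB'y$ using a set $\PP$ of marked productions. Suppose that $x,y$ have length at most $2^n$, are factors of the background or of constant segments, and have no complete slot in common modulo $2^n$. Take $n^4$ pairs of central places, one in $x$ and one in $y$, all in distinct complete slots. Then some box over $\PP$ from $B$ to $B'$, with the same lengths, has both places of one pair $(\log n)$-free. In each of its four words the $1$'s are at least $n/2$ apart. The same holds for $n^4$ places on one side only.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u$ uniformly. In (a), the pairs from \eqref{eq:slots} succeed independently, each with probability $\Omega(n^{-2})$. The probability of failure is $e^{-\Omega(n^2)}$, and there are $2^{O(n)}$ cases.

For (b), fix $B,B',\PP$, the segments, the lengths, the locations modulo the period, and the contents of the incomplete slots. There are at most $2^{5n}$ choices. Each determines the set $F$ of contents of the complete slots for which the derivation exists. With probability at least $1-2^{-n}$, the actual contents belong to no such $F$ of density less than $2^{-6n}$.

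Suppose $F$ has density at least $2^{-6n}$. Choose two left contents and two right contents independently. By two applications of the Cauchy--Schwarz inequality, all four combinations lie in $F$ with probability at least $2^{-24n}$. Each of the $n^4$ pairs of places is free with probability $\Omega(n^{-2})$, independently of the others. So the probability that none is free is $e^{-\Omega(n^2)}<2^{-24n}$.
\end{proof}

Define a refinement $T\langle n\rangle$ with period $Q_n=4n2^nQ$. Flip the sites given by the background. Remove from the free intervals the $nR$-neighborhoods of $\theta N$, for all fractions $\theta$ with denominator up to some bound. Take this bound at least $n$, and so large that each old interval leaves at least $Q_n/Q$ new ones. Give these intervals all the lifts modulo $Q_n$ of the old ruler class.

Call a site \emph{special} if it is a multiple of $Q_n$ and its color is not ruler. For ruler, call it special if it is in the class of a new interval and within $300P$ of that interval. Erase the background within $n$ indices of each special site, and prolong the roots. Keep the sets $\Delta$, and take for $M_n$ a large multiple of $n!\,MQ_n$. No two tracks of a group have a background $1$ at the same site, so this is a template.

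If some $W(T\langle n\rangle)$ is disjoint from $K$, we are done. Otherwise choose a word in $W(T\langle n\rangle)\cap K$, with a derivation tree, for every large $n$. Pass to an ultrapower over a nonprincipal ultrafilter. We obtain one word $w$ and one tree, with $n$ infinite. First-order statements transfer between the ordinary integers and the ultrapower. ``Finite'' will mean bounded by an ordinary integer.

A number is \emph{short} if its absolute value is less than $N/n^c$ for every finite $c$, and \emph{long} otherwise. The ratios $D/P$ and $R/D$ are infinite, $R$ is short, and $P$ is divisible by every finite positive integer. The tags of $w$, and $D,R,N$, are multiples of $n!\,P$. Within a segment, the $1$'s are at least $n/2$ apart.

\subsection{Cutting the tree into pumps}

A \emph{pump} at $A$ is a derivation $A\To xAy$, and its \emph{vector} is $(|x|,|y|)$. Pumps at $A$ are multiplied by nesting. Places in the sides are counted from the outer ends.

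A \emph{flow} assigns nonnegative multiplicities to productions so that each variable is produced as often as it is rewritten. An integer flow is a sum of flows of pumps: match the produced variables with the rewritten ones, and each component is a cycle with trees attached. There are finitely many minimal nonzero integer flows. Fix a pump for each, and call these \emph{elementary}. Inserting many copies of a pump at one node of a derivation gives a \emph{run} of that pump.

Consider a pump in our tree, marked with respect to its spine. A pump at its variable is \emph{allowed} if it uses only marked productions occurring in it. Let $G$ be the group generated by the vectors of finite allowed pumps. Let $\sigma$ range over the elementary pumps all of whose productions occur infinitely often in our pump. Write $\|\sigma\|$ for the numbers of left-marked and right-marked letters of $\sigma$. These vectors generate a subgroup $\Lambda$ of $G$.

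Subtract a small infinite multiple of every $\sigma$ from the flow of our pump, and decompose the remainder. This expresses the flow as $\sum m_\sigma\sigma$ plus a finite flow, with all $m_\sigma$ infinite. In particular,
\begin{equation}\label{eq:vector}
 (|x|,|y|)\in\sum_\sigma m_\sigma\|\sigma\|+G.
\end{equation}
Call the pump \emph{good} if each side is empty or infinite and $\Lambda$ has finite index in $G$.

\begin{lemma}\label{lem:skeleton}
The tree can be cut into finitely many single nodes and finitely many good pumps, so that the first and last letters of all segments come from single nodes.
\end{lemma}

\begin{proof}
A walk in a finite graph can be cut into finitely many single edges and closed walks, where each closed walk uses each of its edges infinitely often. To see this, jump from each vertex to its last visit, which leaves finitely many closed walks. From each, remove the edges used finitely often, and apply induction on the number of different edges. Applied to a spine, this cuts any derivation $B\To xB'y$ into finitely many nodes, complete subtrees, and pumps whose sides are empty or infinite.

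A pump whose sides are empty or infinite is good unless both are infinite and $\Lambda$ has rank one. In that case $\Lambda$ lies on neither axis. No subtree hanging from the spine is then infinite, since it would supply a $\sigma$ on an axis. So there are only finitely many different hanging subtrees. Regard a spine step together with its subtree as an edge, and cut again. The new pumps use all their productions infinitely often, and so are good. The released subtrees are finite.

We treat complete subtrees by induction on the number of variables they contain. Let $A$ be the root, and consider the lowest nodes labelled $A$. If one of them has infinitely many letters on both sides, then above it is a pump of the kind just treated, and below it $A$ does not occur. Otherwise there are finitely many lowest nodes. Cutting along the paths to them releases only subtrees without $A$.

Finally, cut the whole tree along the paths to the first and last letters of the segments.
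\end{proof}

The single nodes form the \emph{skeleton}. Let $Z$ be the finite set of positions, within their tracks, of its letters. Each side of a pump lies in one segment. If both sides are nonempty, the affine maps between their intervals of positions, matching outer end with outer end, are called \emph{mirrors}. They are decreasing.

\subsection{Finding boxes}

Fix a good pump, and let $\PP$ be the set of marked productions that it uses a long number of times. This is the union of the supports of those $\sigma$ with $m_\sigma$ long. Join each left side of a production of $\PP$ to its children. A \emph{host} is a variable in a strongly connected component with no entering edge.

Call a variable \emph{productive} if it derives a terminal word over $\PP$. Each production of $\PP$ occurs in a pump over $\PP$, so it has at most one unproductive child. It has exactly one if its left side is unproductive. By the flow equations, productive variables then have no unproductive children, and every edge between unproductive variables lies on a cycle.

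The component $S$ of a host is therefore of one of two kinds. If it is unproductive, each of its productions has exactly one child in $S$. If it is productive, some production has no child in $S$, and by the flow equations another has two. In both cases, every variable reachable from the host occurs in a pump over $\PP$ at the host. So each elementary pump over $\PP$ can be inserted into a pump at some host.

For a given host, we ignore a side that is empty in all its pumps over $\PP$. Such a pump is \emph{$H$-sparse} if each side has length at least $H$ and has at most $C$ ones among any $H$ consecutive letters. Here $C$ is a sufficiently large constant, depending only on the grammar. Let $G_H$ be the group generated by the vectors of the finite $H$-sparse pumps.

\begin{lemma}\label{lem:box}
For each host, all finite $H,r$, and each class of integer pairs modulo $G_H$, there is a finite box of $H$-sparse pumps with a pair of $r$-free places in that class. (Freeness is not required in a constant segment.)
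\end{lemma}

\begin{proof}
Fix a production $p$ of the component $S$. It is used at least $N/n^c$ times, for some finite $c$. A binary tree of size $m$ can be divided into $O(m/\ell+1)$ single nodes and connected pieces of size at most $\ell$, each with at most one missing subtree. Do this with $\ell=2^{n/2}$, and then again inside each piece with $\ell=n^{c+8}$.

Discard the small pieces that use a production outside $\PP$ or come within $n$ indices of a special site. Their total size is short. Also discard those whose two sides share a complete slot modulo $2^n$. Such a piece lies on the spine of its large piece, and the length of the word below its root is within $O(n^{c+8})$ of a fixed residue modulo $4n2^n$. This loses $O(n^{c+8})$ nodes per large piece, again a short total. Hence some remaining piece uses $p$ at least $n^7$ times.

If $S$ is unproductive, choose $p$ with its productive child on a specified side. The nodes of the piece labelled in $S$ form a path. A subpath gives a derivation between two variables of $S$ with $\Omega(n^7)$ letters on that side. Bounded derivations at both ends make it a pump at the host. If $S$ is productive, choose $p$ with two children in $S$. Complete the piece by a bounded subtree, and hang it on the specified side of a bounded pump. Call the resulting pumps \emph{basic}.

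A product of at most three basic pumps, including one for each side, is $H$-sparse. This remains true after changes as in Lemma~\ref{lem:background}(b). In particular, the vectors of basic pumps belong to the ultrapower of $G_H$.

If the rank of $G_H$ equals the number of sides, it suffices to control each place modulo a finite integer. Apply Lemma~\ref{lem:background}(b) to one basic pump for each side, and multiply. Otherwise $G_H=\Z(a,b)$ with $a,b>0$. Both sides of a basic pump then have length $\Omega(n^7)$, so $S$ is unproductive. Apply \eqref{eq:slots} within the given class, and then Lemma~\ref{lem:background}(b). In both cases a box exists in the ultrapower, so a finite one exists by transfer.
\end{proof}

A \emph{unit} is a product of finite pumps at a host, its \emph{factors}, which include $H$-sparse pumps whose vectors generate $G_H$.

\begin{lemma}\label{lem:dodge}
For each unit and each finite $k$, there is a finite $H'$ with the following property. In a run of the unit, suppose some places are required to be $0$ and some are required to be $0$-free. Suppose any $H'$ consecutive places in a side carry at most $k$ requirements, at most one being of the second kind, and constant segments carry none.

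Then disjoint stretches of bounded length can be replaced by boxes with the same vectors, so as to meet all requirements farther than $H'$ from the ends of the run. Each box serves at most one free place per side. The result is a product of factors of the unit and $H$-sparse pumps. The replacement follows a local rule that is invariant under shifting the run by one copy.
\end{lemma}

\begin{proof}
Let $v$ be the vector of the unit. Since $v$ is the sum of the vectors of its factors, any given element of the group they generate becomes a nonnegative combination of them after adding a large multiple of $v$.

Consider $l$ consecutive copies, with at most one free place required per side. Lemma~\ref{lem:box} gives a box whose windows cover these copies and meet the requirements. By the preceding remark, products of factors before and after the box put it in the right position and restore the total vector, provided we use $F(l)$ further copies at each end. We may take $F$ increasing.

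Begin with the single copies that carry requirements. In successive rounds, merge stretches whose extensions overlap. A stretch formed from boundedly many requirements has bounded length. So, for large $H'$, no stretch collects more than $2k$ requirements, and the process ends after boundedly many rounds. Replace each extended stretch that fits inside the run, by a fixed rule.
\end{proof}

\section{Keeping a finite part of the word}\label{sec:finite}

We shall keep the skeleton and replace the pumps. The skeleton may contain points, and these demand other points and letters. The next lemma meets all such demands with finitely many sites.

\begin{lemma}\label{lem:finite}
There is a finite set of \emph{critical} sites, each with a color and a prescribed bit for every track of that color, with the following properties.
\begin{enumerate}
\item[(a)] All special sites within $n^9$ of $Z$ are critical. Within $P$ of $Z$, the prescribed bits are those of $w$. In each track, the prescribed $1$'s are infinitely far apart.
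\item[(b)] Suppose a word of $[T]$, with the parameters of $w$, has the prescribed bits, and has no other site flipped in all ten tracks of a group. Then it is an array and satisfies all the rules, except (R2) at finitely many idle roots. Its tags are divisible by all finite multiples of $P$.
\item[(c)] The next position of each root differs, by a noninfinitesimal fraction of $N$, from every member of $Z$, every critical site, and every mirror image of a critical site.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Selecting chains.} Choose a successor for each nonfinal tag of $w$. The \emph{chain} of a tag consists of the tags reached from it in finitely many steps. A chain has at most one event. Indeed, a second event would be within finitely many steps of size $D$ of either the first event or a start tag, contrary to (R4).

Say that a tag \emph{governs} its own color and its flag color. Select the chains of all fixed tags and of all tags within $100P$ of $Z$. Say there are $c$ of these. Then repeat the following step. If a single instance has both its events on selected chains, also select the chain of the tag within $100P$ of its target that governs the color of its track, if there is one. There is at most one such tag.

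Different single instances use disjoint pairs of events. After treating $m$ of them we have at most $c+m$ chains, so $2m\le c+m$. The process therefore stops. By (R3), only finitely many instances have all their events on selected chains. Call them \emph{selected}, and let $Y$ consist of their targets and $Z$.

\emph{Ending the chains.} Keep all tags of each finite selected chain. Keep an infinite chain up to some tag beyond its event and beyond all fixed or initially selected tags on it. At the next position $p_0$, begin a new path of idle tags $p_0,\ldots,p_k$, choosing between the two halving moves at random. The tag $p_k$ will be a root, with next position $p_{k+1}$.

We want all $p_l$ to lie in the free intervals of $T$, more than $200P$ from $Y$. The $2^l$ possible values of $p_l$ are $N/2^l$ apart, so this fails with probability $O(2^{-l})$. Choose a finite $l_0$ for which the sum over $l\ge l_0$ is less than $1/2$.

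For $l<l_0$, failure is possible for only finitely many choices of $p_0$. To see this, note that each neighborhood of a member of $Y$ contains at most one number divisible by all finite multiples of $P$. Also, if $p_l$ misses the free intervals, then $p_0$ is within $O(2^lR)$ of a multiple of $N/M$, and by the definition of $T\langle n\rangle$ only finitely many tags lie there. So we can choose $p_0$ in each chain such that all paths behave as desired with a positive probability independent of $k$.

Consider the event that $p_{k+1}$ is within an infinitesimal fraction of $N$ of $p_l$, or of a mirror image of $p_l$, where $l\le k$. Given $p_l$, it has probability at most $2^{-(k+1-l)}$. Given the later moves, $p_{k+1}$ is an increasing function of $p_l$ of slope less than $1$, so the probability is at most $2^{-l}$. Hence it is at most $2^{-k/2}$. For a position independent of this path the probability is at most $2^{-k}$. The other critical sites, defined next, do not depend on the random moves. Thus (c) can be achieved with a large finite $k$.

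\emph{Prescribing bits.} Prescribe ones for the new idle tags. To \emph{retain} a site of some color is to prescribe its bits as in $w$. Retain the special sites within $n^9$ of $Z$, the kept tags, the points they emit, and the points demanded by selected copy instances. For a selected single instance, retain the site, if any, whose flip affects the asserted letter.

Consider a selected bulk instance, with color $\chi$, target $i$, and grid point $\gamma$. Ordinarily, retain the sites affecting the letters $i$ and $i+16P$, and the site $\gamma$ of color $f(\chi)$. The exception is when $w$ has a tag at $\gamma$ that governs $\chi$ and is not kept. In that case we do not retain the flag. If the site affecting $i$ is within $6P$ of $\gamma$, we give it the bits that $w$ has $16P$ further on. The other sites affecting the two letters are retained.

In the exceptional case, no member of $Z$ is within $100P$ of $\gamma$. Neither is the target of a selected single instance in either color governed by that tag. So the prescriptions do not conflict. The shifted bits form no point, by (R5), and so there is no flag at $\gamma$. The point $\gamma$ is not fixed, so the blank words of $T$ and $T\langle n\rangle$ have period $16P$ near it. The new letter at $i$ is therefore the old letter at $i+16P$, or else it is the old letter at $i$ and $|i-\gamma|>4P$. Either way it equals $c_0$, and the instance is satisfied. This periodicity also shows that every prescribed $1$ is at an unerased background $1$ or a special site, which completes (a).

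Apart from the new idle tags, every point of a word as in (b) is a point of $w$. By (R5) and the selection of chains, every such tag is a kept tag. So all instances of the word are selected, and (R6) holds. Rule (R3) holds because emitted points were retained. Rules (R4) and (R5) survive the deletion of points, and the new idle tags are far from all remaining grid points. Rules (R1) and (R2) hold by construction, except at the roots.
\end{proof}

\section{Rebuilding the derivation}\label{sec:rebuild}

We construct a refinement $T'$ with $[T']\subseteq K$. It must carry the prescribed bits, have sites of its own, and have no accidental points.

\subsection{Cutting the pumps at the critical sites}

Consider a good pump. By symmetry assume $|x|\ge|y|$. Give $\sigma$ \emph{class} $2$ if it puts a $1$ in $y$, class $1$ if it puts a $1$ only in $x$, and class $0$ otherwise. Material of classes $1$ and $2$ in $x$, and of class $2$ in $y$, is \emph{noisy}. The rest is \emph{quiet}. Since the $1$'s of $w$ are far apart, the multiplicities $m_\sigma$ have the following property:
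\begin{equation}\label{eq:quiet}
\text{the noisy length of each nonempty side is an infinitesimal fraction of it.}
\end{equation}

We split $(m_\sigma)$ into a finite sequence of \emph{portions} $(g_\sigma)$, each with infinite entries and satisfying \eqref{eq:quiet}. The partial sums of the vectors $\sum g_\sigma\|\sigma\|$ give pairs of places, called \emph{cuts}. The outer and inner ends of the pump serve as the first and last cuts. We arrange that every critical site in a side is at finite distance from a cut.

Suppose a critical site is infinitely far from both ends of its portion. Choose an infinite $e\le n$ with $e^4$ less than these distances and all $g_\sigma$. Put $e_\sigma=e^{3-\operatorname{class}(\sigma)}$, and split off
\[
 g'_\sigma=e_\sigma+\lfloor\mu(g_\sigma-2e_\sigma)\rfloor,
\]
choosing $\mu\in(0,1)$ so that the new cut is at finite distance from the site. Both parts have the required properties.

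Every portion equals $\mu'(m_\sigma)+O(e^3)$ for some $\mu'$, where $e$ is the largest of the numbers used. So the two places of a cut are mirror images up to an infinitesimal fraction of $N$. Also, in a portion either every $g_\sigma$ is short, or $g_\sigma$ is long exactly when $m_\sigma$ is.

\begin{lemma}\label{lem:tile}
For each interior cut and finite $r$, there is a finite allowed pump, called a \emph{tile}, with a pair of places in $\Lambda$ whose windows of radius $r$ show the prescribed bits around the cut. Any other $1$ in these windows corresponds to a $1$ of $w$ within $n^9$ of $Z$. The same holds at the first and last cuts, with windows at the corresponding end of the tile.
\end{lemma}

\begin{proof}
By transfer, it suffices to find the windows in the original pump, at places congruent to the cut modulo $\Lambda$. At the first and last cuts, use the windows of $w$. Do the same if both sides have length at most $n^8$.

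Otherwise we seek the prescribed bits surrounded by zeros, which makes at most one $1$ per window. If both sides are nonempty and $\Lambda$ has rank one, both have length at least $n^7$. Apply Lemma~\ref{lem:background}(a) away from the special sites. In the remaining cases each place may be moved separately, within its class modulo a finite integer. On a side longer than $n^8$, use Lemma~\ref{lem:background}(a) again. On a shorter side, a prescribed $1$ is already present in $w$, and windows of zeros occur in every class. In a constant segment there is nothing to arrange.
\end{proof}

\subsection{Returning to ordinary integers}

\begin{lemma}\label{lem:forms}
Take finitely many integers of the ultrapower, including $1,P,D,R,N$. There is a linear map from their rational span to rational linear combinations of the symbols $1,P,D,R,N$ that fixes these five elements and sends the given integers to forms, with the following properties. It preserves their signs and their residues modulo any given finite integer. The image of such an integer is nonconstant exactly when the integer is infinite, and involves $N$ exactly when it is long. The image is round if the integer is divisible by all finite multiples of $P$.
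\end{lemma}

\begin{proof}
In the span, consider the subspaces $E_0\subset\cdots\subset E_4$ of numbers that are finite, $O(P)$, $O(D)$, short, and arbitrary. Each $E_i/E_{i-1}$ is ordered, so the convex hull of finitely many positive elements omits $0$. Hence some rational functional on it has the correct sign on all the given nonzero elements. Normalize these four functionals to be $1$ on $P,D,R,N$, respectively. Extend each to the whole span so that it vanishes on the larger parameters. Numbers divisible by all finite multiples of $P$ span a space meeting $E_1$ trivially, so we can make the first functional vanish on them as well. These functionals give the coefficients.

For the constant term, take the group generated by the given integers, modulo the elements divisible by every finite positive integer. This group is free abelian, and $1$ belongs to a basis. Send $1$ to $1$, and each other basis element to an ordinary integer with the same residue.
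\end{proof}

Fix a rational $\varepsilon>0$, small compared with the inverse square of the number of portions. Apply the lemma to all the numbers introduced so far and to finitely many of their linear combinations. These are the lengths, multiplicities, cuts, critical sites, points, and targets, and the combinations needed to evaluate the rules on those points.

From now on all these numbers are forms. Lemma~\ref{lem:finite}(b) remains true, because it depends on finitely many signs and residues. The tags are round. The next position of each root has a coefficient of $N$ different from that of every cut. In each portion, the noisy length of a side is at most $\varepsilon$ times its length.

\subsection{Filling the portions}

\paragraph{Choosing the runs.}
In a portion, let $\alpha_\sigma$ be the coefficient of $N$ in $g_\sigma$. Put $N'=N-cR$ with $c$ large. Then $g_\sigma-\alpha_\sigma N'$ is positive, nonconstant, and $O(R)$. Use this many copies of $\sigma$ as a \emph{short run}.

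There remains the flow $N'\sum\alpha_\sigma\sigma$, which is zero or has support $\PP$. For each $\alpha_\sigma>0$, take a pump at a host into which $\sigma$ can be inserted. Multiply it by one $H$-sparse pump, and regard the product as one factor. Add $H$-sparse factors whose vectors generate $G_H$, and call the result $J_\sigma$. Inserting $k_\sigma$ copies of $\sigma$ gives a unit. Use $(1-\varepsilon)\alpha_\sigma N'/k_\sigma$ copies of it as a \emph{long run}, with the class of $\sigma$.

For large $k_\sigma$, the unused flow has support $\PP$ and is at most $\varepsilon N'\sum\alpha_\sigma\sigma$. Subtract from it a small positive multiple of $N'\sum(\sigma+J_\sigma)$, and decompose the rest into elementary flows. This writes the unused flow as a sum of positive multiples of flows of further units, each a power of some $J_\sigma$ with copies of $\sigma$ inserted. Use long runs of these units too, and give them class $2$. The noisy fraction of each side is now at most $2\varepsilon$.

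The value of $H$ depends on the unit. Number the units of the first kind, from all portions, $1,\ldots,E$. Even after applying Lemma~\ref{lem:dodge}, a quiet side has at most $C'$ places that can hold a $1$ among any $H$ consecutive places. Here $C'$ does not depend on $H$ or $k_\sigma$. Put $k=4C'E+1$. Choose the units in order, taking each $H$ larger than the numbers $H'$ that Lemma~\ref{lem:dodge} gives for all earlier units. The first and last $H'$ places in a side of a long run are its \emph{margins}.

\paragraph{Placing the runs.}
Fix a finite allowed pump containing all the marked variables. Realize a portion by five nested copies of this pump. For a rational $\theta\in(1/4,3/4)$, insert into them, in order:
\begin{itemize}
\item the fraction $\theta$ of each run of class $0$;
\item the fraction $\theta$ of each run of class $1$;
\item all runs of class $2$;
\item the rest of class $1$;
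\item the rest of class $0$.
\end{itemize}
We ignore additive constants for the moment. On each side the noisy material lies in one interval, the \emph{noisy zone}, which begins after the fraction $\theta$ of the quiet length. Outside this zone, an end of a run lies at distance $\theta\ell$ or $(1-\theta)\ell$ from a cut, where the form $\ell$ is zero or nonconstant. In the second case call the end \emph{movable}.

Choose the numbers $\theta$, one per portion, to achieve three things. Noisy zones of different portions are separated by nonconstant distances. So are movable ends of different portions. No end of a run has the same coefficient of $N$ as the next position of a root. The last two conditions exclude finitely many hyperplanes. For the first, compare two zones and vary the $\theta$ of the longer side: only an interval of length $O(\varepsilon)$ is excluded. So a rational choice exists.

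\paragraph{Making the lengths exact.}
Put a tile from Lemma~\ref{lem:tile} at each cut. By \eqref{eq:vector}, the vector to be filled between consecutive tiles differs from that of our five pumps by a constant element of $G$. Since $G/\Lambda$ is finite, one more allowed pump reduces the difference to an element of $\Lambda$. Absorb this by changing the multiplicities of short runs by constants.

Call a letter \emph{debris} if it is at constant distance from a cut in its own side, is outside the window, and belongs neither to a short run nor to a long run beyond its margins. Treat the good pumps one after another. For each, take the radius $r$ so large that its windows contain all nearby critical sites, and cover the positions of all nearby debris of earlier pumps. Here ``nearby'' means at constant distance. Then debris of different pumps never occupies the same site.

\paragraph{Creating new sites.}
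Choose a multiple $Q_0$ of $Q$ with $Q_0/Q$ larger than all the numbers $H'$. The \emph{candidate} sites are the multiples of $Q_0$, for colors other than ruler. For ruler, divide each free interval of $T$ into $Q_0/Q$ equal subintervals separated by gaps of length $R$, and use one lift of the old class in each.

Apply Lemma~\ref{lem:dodge} to all long runs, requiring every candidate to be free. Treat the numbered units in decreasing order. On their quiet sides, also require $0$ at each noncandidate site where a quiet side of a higher-numbered unit, in the same group, can have a $1$. The choice of $k$ and of the numbers $H$ makes the lemma applicable.

The blank word of $T'$ takes the variant $0$ on each side of each box. Flipping a candidate changes the corresponding side of its box to the variant $1$. Every word obtained in this way has the original skeleton and segments of the correct lengths. It therefore belongs to $[T]\cap K$.

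\subsection{There are no accidental points}

Suppose that, in such a word, all ten tracks of a group have a $1$ at a site of $T$ that is not critical. Suppose also that this site is not a candidate lying beyond the margins of long runs in all ten tracks; only such candidates will ever be flipped. Each of the ten $1$'s lies in one of the following places:
\begin{enumerate}
\item a skeleton letter or a window at a cut;
\item debris;
\item a noisy zone;
\item a margin, or other material of constant length, at a movable end;
\item a quiet side of a long run, beyond its margins.
\end{enumerate}
By our choices, each of the last four cases involves only one good pump, and so at most two tracks. At least two tracks therefore fall under the first case. These two tracks have a $1$ at the corresponding site of $w$, which is within $n^9$ of $Z$. The background never has two $1$'s at one site of a group, so that site is special. By Lemma~\ref{lem:finite}(a) it is critical, a contradiction.

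Thus Lemma~\ref{lem:finite}(b) applies to the blank word, and new points arise only by flipping a candidate in all ten tracks.

The replacement rule is local, so the blank word and the effects of flips are periodic between finitely many positions given by forms. Outside $O(R)$ positions, all colored tracks consist of long runs. Take as free intervals the remaining periodic intervals, shortened to have round endpoints and to stay well away from all points and targets. Let $Q'$ be a common multiple of the periods, more than twice the extent of any flip. Take as sites the multiples of $Q'$. For ruler, subdivide the intervals once more so that all classes modulo $Q'$ occur.

The next position of each root is at distance $\Omega(N)$ from all ends of runs. So the roots can be prolonged by flipping candidates. With $M'$ sufficiently large, we obtain a template $T'$ refining $T$ with $[T']\subseteq K$. This proves Proposition~\ref{prop:decide}.

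\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_1,K_2,\ldots$ be an effective list of the context-free languages over $\{0,1,\#\}$. Fix a program for the moment. A \emph{proposal} for $T$ and $K$ is a refinement $T'$ together with one of the two claims
\[
 W(T')\subseteq K,\qquad W(T')\cap K=\varnothing.
\]
Proposals can be listed effectively, and a false one is refuted by a single word. A true one exists by Proposition~\ref{prop:decide}. Starting from the template $T_0$ of Section~\ref{sec:templates}, let $T_j$ be given by the first true proposal for $T_{j-1}$ and $K_j$.

Define $T^{(q)}$ by carrying out the first $q$ steps of this process, but taking at each step the first proposal not refuted by a word of length at most $q$. This is a total algorithm. For fixed $j$ and all large $q$, its first $j$ choices are the true ones, so $T^{(q)}$ refines $T_j$.

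This algorithm depends effectively on the program, and Proposition~\ref{prop:program} gives a program effectively from an algorithm. By Kleene's recursion theorem, there is an algorithm that computes the sequence $T^{(q)}$ for its own program. For this program $V=\bigcup_qF_q$ is infinite, and for each $j$ all but finitely many of its words lie in $W(T_j)$. Hence $K_j$ does not dissect $V$. By Lemma~\ref{lem:cocf}, the complement of $V$ is context-free.

Let $h$ map $0,1,\#$ to $00,01,10$, and put $L=\{0,1\}^*\setminus h(V)$. This is the union of the image of the complement of $V$ with a regular language, so it is context-free. If a context-free $K$ dissected $h(V)$, then the context-free language $h^{-1}(K)$ would dissect $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
If a regular language $U$ is not bounded, then some useful state of an automaton for it has two loops whose labels do not commute \cite{gs}. Their two products are distinct words $u_0,u_1$ of equal length, and $U\supseteq x\{u_0,u_1\}^*y$ for some $x,y$. Put $h(b_1\cdots b_k)=xu_{b_1}\cdots u_{b_k}y$. This map is injective, and its images and inverse images preserve context-freeness. With $L$ from Theorem~\ref{thm:main}, the language $h(L)\cup(U\setminus h(\{0,1\}^*))$ forms a gap with $U$.

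Conversely, Yamakami and Kato \cite{yk} proved that every infinite difference of two bounded context-free languages is dissected by a regular language. If $U$ is bounded, $L\subseteq U$ is context-free, and a regular $K$ dissects $U\setminus L$, then $L\cup(U\cap K)$ shows that $(L,U)$ is not a gap.
\end{proof}

\section{Declaration of AI usage}

The construction and the text of this paper were produced by a language model. The proofs have not been checked by a proof assistant.

\end{document}
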